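\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cd}[1]{(\mathrm{#1})}

\begin{document}
\title[Strong Liouville property]{The strong Liouville property under the weak elliptic Harnack inequality}
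\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a doubling space, the Poincar\'e inequality, the generalized capacity condition and a tail estimate of the jump measure imply the weak elliptic Harnack inequality, but not the full one. We determine exactly when these hypotheses force every non-negative harmonic function to be constant. The criterion is explicit in terms of the volume and the scaling functions. On an Ahlfors regular space it says that the spectral dimension is at most four, the critical value being included. Whenever the criterion fails, we construct forms with non-constant positive harmonic functions, and we show that the strong Liouville property is unstable under changes of the jump measure by a factor arbitrarily close to one. In every dimension, we prove that a non-negative harmonic function with a bounded tail is constant.
\end{abstract}

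\maketitle
\tableofcontents

\section{Introduction and main results}

The Harnack inequality proved by Moser \cite{Mo} in 1961 has a well-known global consequence. For a uniformly elliptic operator $L$ in divergence form,
\begin{equation}\label{e:L}
Lu=0\ \text{ and }\ u\ge0\ \text{ in }\R^n\quad\Longrightarrow\quad u\text{ is constant}.
\end{equation}
This is the \emph{strong Liouville property}. In 1987, Lyons \cite{Ly} showed that on general manifolds and graphs this property can be destroyed by a bounded perturbation of the energy. Under volume doubling and the Poincar\'e inequality this cannot happen, by the theorem of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} from 1991--1992. In 2018, Barlow and Murugan \cite{BM} proved that the elliptic Harnack inequality is itself stable.

For non-local operators the route to \eqref{e:L} through the Harnack inequality is often closed. The inequality fails for anisotropic stable processes (Bogdan and Sztonyk \cite{BS}, Bass and Chen \cite{BC}), and for symmetric Markov chains with bounded second moments (Bass and Kumagai \cite{BK}). What survives is the \emph{weak} Harnack inequality, which bounds an average of $u$ by its infimum. It was proved by Dyda and Kassmann \cite{DK} for singular jump measures in $\R^n$, and by Chen, Kumagai and Wang \cite{CKW} on metric spaces under a pointwise bound on the jump kernel. In 2022, Hu and Yu \cite[Theorem 1.8]{HY} obtained the implication
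\begin{equation}\label{e:HY}
\cd{VD}+\cd{RVD}+\cd{Gcap}+\cd{TJ}+\cd{PI}\Rightarrow\cd{wEH}
\end{equation}
for every regular Dirichlet form without killing part. The same hypotheses give lower bounds of the heat kernel (Grigor'yan, Hu and Hu \cite{GHH}) and a weak parabolic Harnack inequality (Liu \cite{Liu}).

The H\"older estimates that follow from $\cd{wEH}$ show that \emph{bounded} harmonic functions are constant. They do not give \eqref{e:L}, since a function with small averages may have high peaks. For non-degenerate symmetric L\'evy operators, \eqref{e:L} holds in every dimension by arguments of Choquet--Deny type; see \cite{BeS,GK}. To our knowledge, it has not been known whether \eqref{e:L} holds under the hypotheses of \eqref{e:HY} when neither translation invariance nor the full Harnack inequality is available, even in $\R^n$.

This paper settles the question. Its main results are:
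\begin{itemize}
\item a necessary and sufficient condition on the space for the strong Liouville property of all such forms, which is also necessary and sufficient for the stability of this property (Theorem \ref{T1});
\item a Liouville theorem for functions with a bounded tail, valid without that condition (Theorem \ref{T2}).
\end{itemize}

We now describe the setting. Let $(M,d)$ be an unbounded, locally compact, separable metric space with precompact balls, and let $\mu$ be a Radon measure of full support. Put $V(x,r)=\mu(B(x,r))$. We always assume the \emph{volume doubling} and \emph{reverse volume doubling} conditions $\cd{VD}$ and $\cd{RVD}$: for some $C,d_1>0$,
\[
V(x,2r)\le CV(x,r),\qquad V(x,R)\ge C^{-1}(R/r)^{d_1}V(x,r)\qquad(x\in M,\ 0<r\le R).
\]
A \emph{scaling function} is a function $w(x,r)$, continuous and strictly increasing in $r$, with $w(x,0)=0$, such that for some $C$ and $\beta_2\ge\beta_1>0$
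\begin{equation}\label{e:w}
C^{-1}\Big(\frac Rr\Big)^{\beta_1}\le\frac{w(x,R)}{w(y,r)}\le C\Big(\frac Rr\Big)^{\beta_2}\qquad(0<r\le R,\ d(x,y)\le R).
\end{equation}
We fix two scaling functions $w$ and $\psi$ with $w\le C\psi$. The first is the time scale, and the second controls the jumps. The setting of \eqref{e:HY} is the case $\psi=w$. For $B=B(x,r)$ we write $\lambda B=B(x,\lambda r)$ and $w(B)=w(x,r)$, and $u_B$ is the mean of $u$ over $B$.

Let $(\cE,\cF)$ be a regular Dirichlet form in $L^2(M,\mu)$ without killing part,
\begin{equation}\label{e:E}
\cE(u,v)=\int d\Gamma^{(L)}\langle u,v\rangle+\iint(u(x)-u(y))(v(x)-v(y))\,J(dx,dy),
\end{equation}
where $\Gamma^{(L)}$ is the energy measure of the local part and $J$ is the symmetric jump measure. Put $\cF'=\cF+\R$.

\begin{definition}[admissible forms]\label{D:adm}
The form is called \emph{admissible} if the following three conditions hold with some constants $C>0$ and $\kappa\ge1$.

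$\cd{TJ}$: $J(dx,dy)=J(x,dy)\mu(dx)$, and $J(x,B(x,r)^c)\le C/\psi(x,r)$ for all $x,r$.

$\cd{PI}$: for every ball $B$ and $u\in\cF'\cap L^\infty$,
\[
\int_B(u-u_B)^2d\mu\le Cw(B)\Big\{\int_{\kappa B}d\Gamma^{(L)}\langle u,u\rangle+\iint_{\kappa B\times\kappa B}(u(x)-u(y))^2J(dx,dy)\Big\}.
\]

$\cd{Gcap}$: for all $B=B(x_0,R+r)$ with $R,r>0$, and all $u\in\cF'\cap L^\infty$, there is $\phi\in\cF$ such that $0\le\phi\le\kappa$, $\phi\ge1$ on $B(x_0,R)$, $\phi=0$ outside $B$, and
\[
\cE(u^2\phi,\phi)\le\sup_{x\in B}\frac{C}{w(x,r)}\int_Bu^2d\mu .
\]
\end{definition}

This is the version of $\cd{Gcap}$ from \cite{GHH}. It is implied by the one in \cite{HY}; see also Remark \ref{R:HY}. Every admissible form satisfies the weak elliptic Harnack inequality \cite[Theorem 2.2]{Liu}.

Fix a point $o\in M$ and put
\[
|x|=d(o,x),\quad B_n=B(o,2^n),\quad S_0=B_0,\quad S_n=B_n\setminus B_{n-1}\ \ (n\ge1).
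\]
Let $\ell(x)=n$ for $x\in S_n$. Denote by $\cH$ the set of non-negative, locally bounded $u\in\cF_{\rm loc}$ with $\iint_{B_n\times B_{n+1}^c}u(y)J(dx,dy)<\infty$ for all $n$. A \emph{test function} is a compactly supported $\varphi\in\cF\cap L^\infty$. Formula \eqref{e:E} defines $\cE(u,\varphi)$ for $u\in\cH$ and every test function $\varphi$. We call $u\in\cH$ \emph{harmonic} if $\cE(u,\varphi)=0$ for all test functions.

\begin{definition}[condition $\cd{SL}$]
A form satisfies $\cd{SL}$ if every harmonic $u\in\cH$ is constant. We say that $\cd{SL}$ is \emph{stable} if any two admissible forms with the same domain, the same local part and comparable jump measures either both satisfy it or both fail it.
\end{definition}

Our criterion involves the two integrals
\[
g(x,r)=\int_r^\infty\frac{w(x,s)}{V(x,s)}\frac{ds}s,\qquad
\gamma(x)=\int_0^\infty\frac{w(x,s)}{1+V(x,s)}\frac{ds}s .
\]
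The first is the typical size of the Green function at distance $r$. The second is the order of the expected time spent in a ball of unit measure around $x$.

\begin{definition}[condition $\cd{GJ}$]
Condition $\cd{GJ}$ holds if either $g(o,1)=\infty$, or there is $C>0$ such that
\begin{equation}\label{e:GJ}
\gamma(x)\le C\,\psi(o,|x|)\,g(o,|x|)\qquad\text{whenever }|x|\ge1 .
\end{equation}
\end{definition}

Note that $\cd{GJ}$ refers only to $V$, $w$ and $\psi$.

\begin{theorem}\label{T1}
Assume $\cd{VD}$ and $\cd{RVD}$, and assume that at least one admissible form exists. Then
\[
\cd{GJ}\ \Leftrightarrow\ \text{every admissible form satisfies }\cd{SL}\ \Leftrightarrow\ \cd{SL}\text{ is stable}.
\]
If $\cd{GJ}$ fails, then for every $\varepsilon>0$ there are admissible forms $\cE,\cE'$ with the same domain and local part, and with $J\le J'\le(1+\varepsilon)J$, such that $\cE$ satisfies $\cd{SL}$ and $\cE'$ does not.
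\end{theorem}

If $V(x,r)\asymp r^\alpha$ and $w(x,r)\asymp r^\beta$, then $g=\infty$ for $\alpha\le\beta$, while $g(x,r)\asymp r^{\beta-\alpha}$ and $\gamma\asymp1$ for $\alpha>\beta$. This gives the following.

\begin{corollary}\label{C1}
Let $V(x,r)\asymp r^\alpha$ and $w(x,r)\asymp\psi(x,r)\asymp r^\beta$, and suppose that an admissible form exists. Then all admissible forms satisfy $\cd{SL}$ if and only if $\alpha\le2\beta$, that is, if and only if the spectral dimension $2\alpha/\beta$ is at most $4$.
\end{corollary}

Similarly, all uniformly elliptic diffusions in $\R^n$ with symmetric jumps of bounded second moment satisfy $\cd{SL}$ if $n\le4$, and some of them do not if $n\ge5$; see Section \ref{S:ex}.

The positive part of Theorem \ref{T1} rests on our second result. Define the \emph{tail function} of $u\ge0$ by
\[
Tu(x)=\int_{\{y:\ \ell(y)\ge\ell(x)+2\}}u(y)\,J(x,dy).
\]
Let $\cP$ be the set of Borel functions $\rho$ with $0\le\rho\le1$ and $\int\rho\,d\mu\le1$. Then $\|f\|_*=\sup_{\rho\in\cP}\int|f|\rho\,d\mu$ is the norm of $L^1+L^\infty$.

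\begin{theorem}\label{T2}
Assume $\cd{VD}$ and $\cd{RVD}$. If $u\in\cH$ is harmonic for an admissible form and $\|Tu\|_*<\infty$, then $u$ is constant.
\end{theorem}

The threshold $\alpha=2\beta$ is familiar from pointwise estimates of translation invariant Green functions, where a single long jump competes with the typical path. See Williamson \cite{Wi}, Uchiyama \cite{Uc}, and Bogdan and Sztonyk \cite{BS}. That competition is also behind $\cd{GJ}$. In those works, however, the strong Liouville property holds on both sides of the threshold. Moreover, the pointwise Green function bound can already fail at the critical value, so it cannot be used to prove Theorem \ref{T1}.

The proof has three steps.
\begin{enumerate}
\item We bound the integral of a harmonic function over any set of unit measure by its infimum plus an \emph{arbitrarily small} multiple of its tail. By the symmetry of $J$, the tail is bounded in turn by such integrals. A finite tail can therefore be absorbed, which gives Theorem \ref{T2} (Section \ref{S:tail}).
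\item Under $\cd{GJ}$ we place a killing potential on the peaks of $u$, one in each annulus, and show that it does not affect the lower bound of the Green function. This makes the peaks summable, so the tail is finite (Section \ref{S:suff}).
\item If $\cd{GJ}$ fails, we link a very sparse sequence of sets into a chain of long jumps. The equation for a harmonic function becomes a small perturbation of $z_k=bz_{k+1}$. This has a non-zero solution in $\ell^1$ for $b>1$ and none for $b<1$ (Section \ref{S:nec}).
\end{enumerate}
The known results that we use are listed in the Appendix.

\section{Exit times and Green operator}\label{S:green}

In this section the form is admissible. Let $X$ be its Hunt process and $\tau_\Omega$ the exit time from $\Omega$. We write $P_t$, $R_\lambda$ and $G=R_0$ for the semigroup, the resolvent and the Green operator. A superscript $\Omega$ means killing on leaving $\Omega$. For a bounded $q\ge0$ put
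\[
G_qf(x)=\E_x\int_0^\infty e^{-\int_0^tq(X_s)ds}f(X_t)\,dt .
\]
Functions in $\cF_{\rm loc}$ are taken quasi-continuous, and pointwise statements and suprema involving $X$ are understood quasi-everywhere (q.e.). Constants in $\lesssim$ and $\asymp$ may depend on the space, on $o,w,\psi$, and on the constants in Definition \ref{D:adm}.

Let $V_n,w_n,\psi_n,g_n$ be the values of $V,w,\psi,g$ at $(o,2^n)$. For $x\in B_n$ they are comparable to the values at $(x,2^n)$. The first three sequences grow at least and at most geometrically. By $\cd{TJ}$, for $k\ge2$,
\begin{equation}\label{e:long}
J(x,S_k)\lesssim\psi_k^{-1}\quad(x\in B_{k-2}),\qquad J(y,B_{k-2})\lesssim\psi_k^{-1}\quad(y\in S_k).
\end{equation}
For each $x$ choose $r_x$ with $2\le V(x,r_x)\lesssim1$. If $g_0<\infty$, then $g_n\downarrow0$, and $\cd{VD}$ and \eqref{e:w} give
\begin{equation}\label{e:g}
\frac{w(x,r)}{V(x,r)}\lesssim g(x,r)\lesssim g(x,2r),\qquad \gamma(x)\asymp g(x,r_x),\qquad\sup_{B_n}\gamma\lesssim w_n .
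\end{equation}

The first lemma is of a known type. We include the short proof because the linear dependence on $t$ is essential below.

\begin{lemma}\label{L:exit}
For q.e.\ $x$ and all $r,\lambda,t>0$,
\begin{equation}\label{e:exit}
\E_xe^{-\lambda\tau_{B(x,r)}}\lesssim\frac1{\lambda w(x,r)},\qquad\PP_x(\tau_{B(x,r)}\le t)\lesssim\frac t{w(x,r)} .
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{e:LLE} over a countable dense family of balls. We obtain $\PP_y(\tau_{B(y,s)}>cw(y,s))\ge c$ for q.e.\ $y$ and all $s$. Hence there is $c_1\in(0,1)$ with $\E_ye^{-\lambda\tau_{B(y,s)}}\le1-c_1$ whenever $\lambda w(y,s)\ge1$.

Let $A$ be a large constant. We may assume $\lambda w(x,r)\ge A$. Define $s_0\le r$ by $\lambda w(x,r)(s_0/r)^{\beta_2}=A$, and let $s_k=4^ks_0$. As long as $s_k\le r$, put
\[
e_k=\sup\{\E_ye^{-\lambda\tau_{B(y,s_k)}}:\ d(x,y)+s_k\le r\}.
\]
For these $y$ we have $\lambda w(y,s_k)\gtrsim A4^{k\beta_2}$, so $e_0\le1-c_1$. On leaving $B(y,s_k)$ the process either makes a jump of length at least $s_k$, or lands in $B(y,2s_k)$. The strong Markov property and the L\'evy system \eqref{e:levy} give
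\[
e_{k+1}\le e_k^2+CA^{-1}4^{-k\beta_2}.
\]
For large $A$ this yields $e_k\le1-c_1$ for all $k$, and then $e_k\le4^{-\beta_2}/2$ after a bounded number of steps. Consequently $e_k\lesssim4^{-k\beta_2}$. Taking $r/4<s_k\le r$ proves the first bound. The second follows with $\lambda=1/t$.
\end{proof}

We record two direct consequences of Lemmas \ref{L:exit} and \ref{A1}. First, if $v\ge0$ and $P_tv\le v$ for all $t$, then by \eqref{e:LLE}
\begin{equation}\label{e:wH}
v_B\lesssim\einf_Bv\qquad\text{for every ball }B.
\end{equation}
Second, let $v\ge0$ be bounded, $D$ a ball, $\theta\in(0,1]$ and $t=\theta w(D)$. By \eqref{e:UE} and \eqref{e:exit}, on $\frac12D$ both $P_tv$ and $\E_\cdot v(X_{t\wedge\tau_D})$ are at most
\begin{equation}\label{e:smooth}
P^D_tv+\PP_\cdot(\tau_D\le t)\sup v\ \le\ C\theta^{-1/\nu}v_D+C\theta\sup v .
\end{equation}
In particular, if $v=G^\Omega f$ is bounded, with $f\ge0$ and $\Omega\subset M$ open, then
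\begin{equation}\label{e:step}
v\le w(D)\|f\|_{L^\infty(D)}+C\theta^{-1/\nu}v_D+C\theta\|v\|_\infty\qquad\text{on }\tfrac12D .
\end{equation}

\begin{lemma}\label{L:low}
There is $\varepsilon_0>0$ with the following property. If $q\ge0$ is bounded and $\|Gq\|_\infty\le\varepsilon_0$, then for all $f,h\ge0$ vanishing outside a ball $B(x,r)$,
\[
(G_qf,h)\gtrsim g(x,r)\|f\|_1\|h\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_1=\|h\|_1=1$. Take $B=B(x,R)$ with $R\ge r/\delta^2$ and $t=w(\delta B)$, where $\delta$ is as in \eqref{e:LLE}. Let $P_t^{B,q}$ be the semigroup in $B$ with killing rate $q$. By Duhamel's formula,
\[
(P_t^{B,q}f,h)\ge(P_t^Bf,h)-\int_0^t(qP_s^Bf,P^B_{t-s}h)\,ds .
\]
The first term is at least $c/\mu(B)$. For $s\le t/2$ we have $P^B_{t-s}h\lesssim1/\mu(B)$ by \eqref{e:UE}, and $\int_0^\infty(q,P_sf)\,ds\le\varepsilon_0$. The range $s\ge t/2$ is symmetric. Thus $(P_t^{B,q}f,h)\ge(c-C\varepsilon_0)/\mu(B)$. Choose $\varepsilon_0=c/(2C)$ and integrate over $t\ge w(x,r/\delta)$. By $\cd{VD}$ and \eqref{e:w}, the integral of $1/\mu(B)$ is comparable to $g(x,r)$.
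\end{proof}

\begin{lemma}\label{L:up}
Let $g_0<\infty$. For every ball $B=B(x,r)$, and every $\rho\in\cP$ vanishing outside a bounded set $U$,
\begin{equation}\label{e:up}
\|G1_B\|_\infty\lesssim\mu(B)g(x,r),\qquad(G\rho)_B\lesssim g(x,r),\qquad\|G\rho\|_\infty\lesssim\sup_U\gamma .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step $1$.} Using Maz'ya's truncation method, we show that every test function $v\ge0$ satisfies
\begin{equation}\label{e:cap}
(v_B)^2\lesssim g(x,r)\,\cE(v,v).
\end{equation}
Let $t_k$ be a median of $v$ on $2^kB$, and let $s_k=\min_{j\le k}t_j$. Then $s_k=0$ for large $k$. Put $v_k=(v\wedge s_k-s_{k+1})_+$. If $s_{k+1}<s_k$, then $v_k=s_k-s_{k+1}$ on half of $2^kB$, and $v_k=0$ on half of $2^{k+1}B$. So $\cd{PI}$ gives
\[
(s_k-s_{k+1})^2\lesssim\frac{w(2^kB)}{\mu(2^kB)}\cE(v_k,v_k).
\]
The $v_k$ are non-decreasing functions of $v$ with sum $v\wedge s_0$. Hence $\cE(v_j,v_k)\ge0$ and $\sum_k\cE(v_k,v_k)\le\cE(v,v)$. The Cauchy--Schwarz inequality gives $t_0^2\lesssim g(x,r)\cE(v,v)$. Also $|v_B-t_0|^2\lesssim w(B)\mu(B)^{-1}\cE(v,v)$ by $\cd{PI}$. This proves \eqref{e:cap}.

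Let $\Omega$ be a large ball. For $v=G^\Omega1_B$ we have $\cE(v,v)=\mu(B)v_B$, so
\begin{equation}\label{e:avg}
(G^\Omega1_B)_B\lesssim\mu(B)g(x,r).
\end{equation}

\emph{Step $2$.} Let $f\ge0$ be bounded and vanish outside $U$. Then $v=G^\Omega f$ is bounded by \eqref{e:UE}, and $\|v\|_\infty=\esup_Uv$. The latter is seen by testing the equation with $(v-\esup_Uv)_+$.

Take $f=1_B$, and use \eqref{e:step} with $D=2B$ and $C\theta\le1/2$. We obtain $\|v\|_\infty\lesssim w(B)+v_{2B}$, which is $\lesssim\mu(B)g(x,r)$ by \eqref{e:avg} for $2B$. Letting $\Omega\uparrow M$ proves the first bound. The second follows from it by symmetry.

Finally, take $f=\rho$ and cover $U$ by countably many balls $\frac12D$, where $D=B(y,r_y)$ and $y\in U$. In the same way,
\[
\|v\|_\infty\lesssim\sup_{y\in U}\big(w(y,r_y)+g(y,r_y)\big)\lesssim\sup_U\gamma .\qedhere
\]
\end{proof}

\section{Harmonic functions with a finite tail}\label{S:tail}

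In this section we prove Theorem \ref{T2}. Put $H_nu(x)=\E_xu(X_{\tau_{B_n}})$.

\begin{lemma}\label{L:rep}
Let $u\in\cH$ and $f\in L^\infty_{\rm loc}$, with $\cE(u,\varphi)=(f,\varphi)$ for all test functions. Then $u=H_nu+G^{B_n}f$ q.e., for all $n$.
\end{lemma}

\begin{proof}
Take a test function $0\le\eta\le1$ with $\eta=1$ on $B_{n+1}$. The function $f_1(x)=2\int(1-\eta(y))u(y)J(x,dy)$ is integrable on $B_n$, and $\cE(\eta u,\varphi)=(f+f_1,\varphi)$ for bounded $\varphi\in\cF(B_n)$. Taking $\varphi=G^{B_n}h$ with $h$ bounded, Lemma \ref{A2}(b) gives
\[
\eta u-H_n(\eta u)=G^{B_n}(f+f_1)\quad\text{a.e.\ in }B_n .
\]
By \eqref{e:levy}, $G^{B_n}f_1=H_n((1-\eta)u)$ in $B_n$. So the claim holds a.e., and then q.e.\ by fine continuity.
\end{proof}

We say that a locally integrable Borel function $u\ge0$ has the \emph{mean value property} if $u=H_nu$ q.e.\ for all $n$. Harmonic functions, including constants, have this property. \emph{Sections \ref{S:tail} and \ref{S:suff} use nothing else about $u$.}

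By the strong Markov property, such a function satisfies $u(x)=\E_xu(X_\tau)$ for all stopping times $\tau\le\tau_{B_n}$. Thus $P_t^{B_n}u(x)=\E_x[u(X_{\tau_{B_n}});t<\tau_{B_n}]$, which shows that $u$ is excessive outside an exceptional set. In particular \eqref{e:wH} applies to $u$. Put
\begin{gather*}
m_n=\einf_{B_n}u,\qquad I_n=\|u1_{B_n}\|_*,\qquad F_n=\|T_nu\|_*,\\
T_nu(x)=\int_{\{\ell(y)\ge n\vee(\ell(x)+2)\}}u(y)\,J(x,dy).
\end{gather*}
The sequences $m_n$ and $F_n$ are non-increasing, $I_n$ is non-decreasing, and $F_0=\|Tu\|_*$.

\begin{lemma}\label{L:F}
We have $F_n\lesssim\sum_{k\ge n}\psi_k^{-1}\|u1_{S_k}\|_*$.
\end{lemma}

\begin{proof}
Let $\rho\in\cP$. By the symmetry of $J$,
\[
(\rho,T_nu)=\sum_{k\ge n\vee2}(\rho_k,u),\qquad\text{where}\quad\rho_k(y)=1_{S_k}(y)\int_{B_{k-2}}\rho(x)J(y,dx).
\]
By \eqref{e:long}, both $\|\rho_k\|_\infty$ and $\|\rho_k\|_1$ are $\lesssim\psi_k^{-1}$.
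\end{proof}

The next inequality takes the place of the Harnack inequality.

\begin{proposition}\label{P:key}
If $u$ has the mean value property, then for all $j\ge0$ and $\theta\in(0,1]$
\begin{equation}\label{e:key}
I_j\le C\theta^{-1/\nu}m_j+C\theta\,w_jF_j,
\end{equation}
where $C$ does not depend on $u,j,\theta$.
\end{proposition}

\begin{proof}
Put $\lambda=(\theta w_j)^{-1}$. Let $\cM_n$ be the set of measures $\sigma$ of finite energy integral, carried by $\overline{B_n}$, such that $\sigma(M)\le1$ and $\lambda R_\lambda\sigma\le1$. Here $R_\lambda\sigma$ is the $\lambda$-potential of $\sigma$. Note that $\lambda R_\lambda\sigma\in\cP$. Define
\[
\Phi_n=\sup_{\sigma\in\cM_n}\int u\,d\sigma .
\]
If $\rho\in\cP$ vanishes outside $B_n$, then $\rho\mu\in\cM_n$. Hence $I_n\le\Phi_n$. In what follows $n\ge j$, $\tau=\tau_{B_{n+2}}$, and $\epsilon_n=C/(\lambda w_n)$ with a large constant $C$.

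\emph{Step $1$.} We claim that for $\sigma\in\cM_n$
\begin{equation}\label{e:out}
\E_\sigma[e^{-\lambda\tau}u(X_\tau)]\le\epsilon_n\Phi_{n+3}+2F_n/\lambda .
\end{equation}
Let $\sigma'=\E_\sigma[e^{-\lambda\tau};X_\tau\in\cdot\,]$. Then $\sigma'(M)\le\epsilon_n$ by \eqref{e:exit}. Starting from $y\notin B_{n+2}$, the process must leave $B(y,|y|/2)$ before it hits $\overline{B_n}$. Hence $\lambda R_\lambda\sigma\le\epsilon_n$ outside $B_{n+2}$, by \eqref{e:exit} and Lemma \ref{A2}(c). By the same lemma,
\[
\lambda R_\lambda\sigma'(x)=\E_x[e^{-\lambda\tau}\lambda R_\lambda\sigma(X_\tau)]\le\epsilon_n .
\]
So the restriction of $\sigma'/\epsilon_n$ to $B_{n+3}$ belongs to $\cM_{n+3}$. The rest of $\sigma'$ comes from jumps, and \eqref{e:levy} gives
\[
\int_{B_{n+3}^c}u\,d\sigma'\le2\int R_\lambda(T_nu)\,d\sigma=2(T_nu,R_\lambda\sigma)\le2F_n/\lambda .
\]
This proves \eqref{e:out}.

\emph{Step $2$.} Stop $X$ at the minimum of $\tau$ and an independent exponential time of rate $\lambda$. For $\sigma\in\cM_n$ this gives
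\[
\int u\,d\sigma\le(u1_{B_{n+2}},\lambda R_\lambda\sigma)+\E_\sigma[e^{-\lambda\tau}u(X_\tau)].
\]
Therefore $\Phi_n\le I_{n+2}+\epsilon_n\Phi_{n+3}+2F_n/\lambda$.

Next let $\rho\in\cP$ vanish outside $B_n$, and stop at $\tau\wedge\lambda^{-1}$. Then
\[
(\rho,u)\le(\rho,P^{B_{n+2}}_{1/\lambda}u)+e\,\E_{\rho\mu}[e^{-\lambda\tau}u(X_\tau)].
\]
By \eqref{e:UE}, \eqref{e:wH} and \eqref{e:out}, we get $I_n\lesssim(\lambda w_n)^{1/\nu}m_n+\epsilon_n\Phi_{n+3}+F_n/\lambda$. Combining the two estimates,
\begin{equation}\label{e:iter}
\Phi_n\le C(\lambda w_n)^{1/\nu}m_j+\frac{C}{\lambda}F_j+\frac C{\lambda w_n}\Phi_{n+5}\qquad(n\ge j).
\end{equation}

\emph{Step $3$.} We show that $\Phi_n$ grows at most geometrically. For large $n$, \eqref{e:exit} gives $\lambda R_\lambda1_{B_{n+2}}\ge1/2$ on $\overline{B_n}$. Thus, for $\sigma\in\cM_n$, the inequality $R_\lambda\sigma\le2R_\lambda1_{B_{n+2}}$ holds on $\overline{B_n}$. Its right side is $\lambda$-excessive, so by Lemma \ref{A2}(c) it holds on $M$. By symmetry,
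\[
\int R_\lambda f\,d\sigma\le2\int_{B_{n+2}}R_\lambda f\,d\mu\qquad(f\ge0).
\]
The excessive function $u$ is an increasing limit of such potentials. Hence $\Phi_n\le2\int_{B_{n+2}}u\,d\mu\lesssim V_nm_0$.

\emph{Step $4$.} Iterate \eqref{e:iter} along $n=j+5i$. The product of the first $i$ coefficients $C/(\lambda w_n)$ is at most $C^i2^{-5\beta_1i(i-1)/2}$, which decays faster than any geometric sequence. By Step 3 the remainder tends to zero. Since $\lambda w_{j+5i}\lesssim\theta^{-1}2^{5\beta_2i}$, the sum of the other terms is bounded by the right side of \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ have the mean value property, with $F_0<\infty$. After subtracting $\einf_Mu$ we may assume that $m_j\to0$. For each $k\ge j$, apply \eqref{e:key} to $I_k$ with the parameter $\theta2^{-\nu\beta_1(k-j)/2}$. Lemma \ref{L:F} and $w\lesssim\psi$ give
\begin{align*}
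F_j\lesssim\sum_{k\ge j}\frac{I_k}{w_k}&\lesssim\theta^{-1/\nu}m_j\sum_{k\ge j}\frac{2^{\beta_1(k-j)/2}}{w_k}+\theta F_j\sum_{k\ge j}2^{-\nu\beta_1(k-j)/2}\\
&\lesssim\theta^{-1/\nu}\frac{m_j}{w_j}+\theta F_j .
\end{align*}
As $F_j$ is finite, a small fixed $\theta$ yields $w_jF_j\lesssim m_j$. Now \eqref{e:key} gives $I_j\lesssim m_j\to0$. Since $I_j$ is non-decreasing, $u=0$.
\end{proof}

\section{Proof of the strong Liouville property}\label{S:suff}

In this section we show that $\cd{GJ}\Rightarrow\cd{SL}$.

\begin{lemma}\label{L:weight}
Let $g_0<\infty$, let $u$ have the mean value property, and let $q\ge0$ be locally bounded with $\|Gq\|_\infty<\infty$. Then
\[
\sum_{k\ge0}g_k\int_{S_k}qu\,d\mu\lesssim\|Gq\|_\infty\int_{B_0}u\,d\mu .
\]
\end{lemma}

\begin{proof}
By truncation and scaling we may assume that $q$ is bounded and $\|Gq\|_\infty=\varepsilon_0$. With $\tau=\tau_{B_n}$,
\[
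u(x)\ge\E_x\Big[u(X_\tau)\big(1-e^{-\int_0^\tau q(X_s)ds}\big)\Big]=\E_x\int_0^\tau e^{-\int_0^tq(X_s)ds}(qu)(X_t)\,dt .
\]
Letting $n\to\infty$ gives $u\ge\sum_kG_q(qu1_{S_k})$. Integrate over $B_0$, and apply Lemma \ref{L:low} in the ball $B_k$ to the $k$-th term.
\end{proof}

\begin{proposition}\label{P:suff}
If $\cd{GJ}$ holds, then every admissible form satisfies $\cd{SL}$.
\end{proposition}

\begin{proof}
Let $u$ have the mean value property, with $\einf_Mu=0$.

\emph{Case $1$: $g_0=\infty$.} Put $v=u\wedge1$. Then $v-P_tv\ge0$, and telescoping gives $G(v-P_tv)\le t$. By Lemma \ref{L:low} with $q=0$, this forces $v=P_tv$. By \eqref{e:smooth} and \eqref{e:wH}, $v\lesssim\theta^{-1/\nu}m_n+\theta$ on $B_{n-1}$. Letting $n\to\infty$ and then $\theta\to0$, we get $u=0$.

\emph{Case $2$: $g_0<\infty$.} Let $\rho_k\in\cP$ vanish outside $S_k$, and put
\[
q=\sum_{k\ge0}\frac{\rho_k}{\psi_kg_k}.
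\]
We claim that $\|Gq\|_\infty\lesssim1$, uniformly in the choice of the $\rho_k$. By \eqref{e:up} and \eqref{e:GJ}, $\|G\rho_k\|_\infty\lesssim\psi_kg_k$. So each term of $Gq$ is bounded.

Suppose that $|n-k|\ge2$. Then $S_n$ is covered by countably many balls $\frac12D$ such that $D\cap S_k=\emptyset$ and $(G\rho_k)_D\lesssim g_k$. Indeed, by \eqref{e:up} we can take $D=B_{k-1}$ if $n\le k-2$, and $D=B(x,2^{n-2})$ with $x\in S_n$ if $n\ge k+2$. Applying \eqref{e:step} with $\theta=(\psi_0/\psi_k)^{\nu/2}$, we obtain
\[
\frac{G\rho_k}{\psi_kg_k}\lesssim\psi_k^{-1/2}+\psi_k^{-\nu/2}\qquad\text{on }S_n .
\]
The right side is summable in $k$, and for each $n$ at most three indices $k$ were excluded. This proves the claim.

Lemma \ref{L:weight} now gives $\sum_k\psi_k^{-1}(\rho_k,u)\lesssim\int_{B_0}u\,d\mu$. Taking the supremum over the $\rho_k$,
\[
\sum_{k\ge0}\psi_k^{-1}\|u1_{S_k}\|_*<\infty .
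\]
Thus $\|Tu\|_*<\infty$ by Lemma \ref{L:F}, and $u=0$ by Theorem \ref{T2}.
\end{proof}

\section{Failure and instability of the strong Liouville property}\label{S:nec}

In this section we complete the proof of Theorem \ref{T1}. We first smooth out the long jumps of a given form, and then add a chain of new ones.

\begin{lemma}\label{L:pert}
Let $\cE$ be admissible. Let $J'(x,dy)\mu(dx)$ be a symmetric measure that satisfies $\cd{TJ}$ and
\[
|J'-J|(x,M)\lesssim1/w_{\ell(x)}.
\]
Define $\cE'$ by replacing $J$ with $J'$ in \eqref{e:E}. Then $(\cE',\cF)$ is a regular Dirichlet form that satisfies $\cd{Gcap}$.
\end{lemma}

\begin{proof}
Since $|\cE'(u,u)-\cE(u,u)|\lesssim\|u\|_2^2$, the form $(\cE',\cF)$ is a regular Dirichlet form with the same exceptional sets. We first show that its process satisfies the second bound in \eqref{e:exit}.

Let $D=B(y,r)$ with $r\le\frac12(1\vee|y|)$. The generators of the two forms in $D$ differ by an operator of norm $\lesssim1/w(D)$ in $L^\infty(D)$ and in $L^2(D)$. By Duhamel's formula, the two probabilities of leaving $D$ by time $t$ differ by at most $Ct/w(D)$. Passing to smaller balls, we obtain the bound for q.e.\ $x$ and all $r\le8(1\vee|x|)$.

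Now let $r>8(1\vee|x|)$, and let $z$ be the position of the process on leaving $B(o,r/4)$. If $|z|\ge r/2$, it has made a jump of length at least $r/4$. By $\cd{TJ}$ this happens before time $t$ with probability $\lesssim t/w(o,r)$. If $|z|<r/2$, it still has to leave $B(z,r/4)\subset B(x,r)$, and the previous case applies. As $w(o,r)\asymp w(z,r)\asymp w(x,r)$, the bound follows.

Given $B=B(x_0,R+r)$, put $\lambda=\sup_B1/w(\cdot,r)$ and $\phi=\kappa\lambda R^B_\lambda1_B$, using the resolvent of $\cE'$. By the bound just proved, $\phi\ge1$ on $B(x_0,R)$ for a suitable constant $\kappa$. Moreover $0\le\phi\le\kappa$, and
\[
\cE'(u^2\phi,\phi)=\lambda(u^2\phi,\kappa-\phi)\le\kappa^2\lambda\int_Bu^2d\mu .\qedhere
\]
\end{proof}

Call an admissible form \emph{tame} if, for all $k\ge2$,
\begin{equation}\label{e:tame}
J(dx,dy)\le\frac{C}{V_kw_k}\,\mu(dx)\mu(dy)\qquad\text{on }B_{k-2}\times S_k .
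\end{equation}
From now on constants may also depend on this $C$.

\begin{lemma}\label{L:tame}
If an admissible form exists, then a tame one exists. For a tame form, every function with the mean value property is constant.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ \emph{long} if $|\ell(x)-\ell(y)|\ge2$. Remove the long pairs from $J$, and add the measure
\[
\sum_{k\ge0}\frac{1_{B_k}(x)1_{B_k}(y)}{V_k\psi_k}\,\mu(dx)\mu(dy).
\]
The $k$-th term produces jumps of length less than $2^{k+1}$ at rate $1/\psi_k$ from points of $B_k$. So the new measure satisfies $\cd{TJ}$ and \eqref{e:tame}. By \eqref{e:long} and Lemma \ref{L:pert}, the new form satisfies $\cd{Gcap}$.

It remains to check $\cd{PI}$ for a ball $B=B(x_0,r)$. If $\kappa B$ contains no long pair, there is nothing to prove. Otherwise $\kappa B$ meets both $B_{k-2}$ and $S_k$ for some $k\ge2$. Then $2^k\le8\kappa r$ and $|x_0|\le9\kappa r$, so $\kappa B\subset B_n\subset29\kappa B$ for some $n$. By \eqref{e:long}, the energy removed from $B_n\times B_n$ is
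\[
2\sum_{k=2}^n\iint_{B_{k-2}\times S_k}(u(x)-u(y))^2J(dx,dy)\lesssim\sum_{k=2}^n\frac1{\psi_k}\int_{B_k}(u-u_{B_k})^2d\mu .
\]
The last sum is bounded by the energy added on $B_n\times B_n$. Hence $\cd{PI}$ holds with $29\kappa$ in place of $\kappa$.

For a tame form, \eqref{e:wH} gives $Tu\lesssim\sum_ku_{B_k}/w_k\lesssim m_0$. So the proof of Theorem \ref{T2} applies.
\end{proof}

\begin{lemma}\label{L:off}
Let the form be tame and $g_0<\infty$. Let $\rho\in\cP$ vanish outside $S_l$. Then
\[
G\rho\lesssim g_{n\vee l}\quad\text{on }S_n,\qquad\text{provided that }n\vee l\ge2(n\wedge l).
\]
\end{lemma}

\begin{proof}
Put $v=G\rho$, $s_n=\sup_{S_n}v$ and $\bar v_n=\sup_{k\ge n}v_{B_k}$. By \eqref{e:up} and \eqref{e:wH}, $\bar v_n\lesssim g_n\wedge v_{B_0}$.

Let $|n-l|\ge2$ and $D=B(x,2^{n-2})$ with $x\in S_n$. Then $|\ell(z)-n|\le1$ for $z\in\overline D$, so $\rho=0$ on $D$. Hence $v=\E_\cdot v(X_{t\wedge\tau_D})$, where we take $t=\theta w(D)$. By tameness,
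\[
\int_{\{|\ell(y)-n|\ge3\}}v(y)J(z,dy)\lesssim\sum_{k\ge n}\frac{v_{B_k}}{w_k}\lesssim\frac{\bar v_n}{w_n}\qquad\text{for a.e.\ }z\in D .
\]
We estimate the exits into $\{|\ell(y)-n|\ge3\}$ by \eqref{e:levy}, and the rest as in \eqref{e:smooth}. This gives
\[
s_n\le C\theta^{-1/\nu}\bar v_n+C\theta\max_{|i-n|\le2}s_i .
\]

Choose $\Lambda\ge2$ with $g_{k-1}\le\Lambda g_k$ and $w_k\le\Lambda w_{k-1}$ for all $k$. Fix $\theta$ with $C\theta\le\Lambda^{-8}$. Let $m=n\vee l$, and iterate the last inequality $\lfloor|n-l|/2\rfloor\ge m/4-1$ times. By \eqref{e:up} and \eqref{e:g}, $\|v\|_\infty\lesssim w_l\lesssim\Lambda^m$. Therefore
\[
s_n\lesssim\sum_{i\ge0}\Lambda^{-8i}\bar v_{(n-2i)_+}+\Lambda^{-2m}\Lambda^m\lesssim(g_n\wedge v_{B_0})+g_m .
\]
This proves the claim for $n\ge2l$. In particular $G1_{B_0}\lesssim g_n$ on $S_n$ for all $n$. By symmetry $v_{B_0}\lesssim g_l$, which proves the claim for $l\ge2n$.
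\end{proof}

\begin{proposition}\label{P:chain}
Suppose that $\cd{GJ}$ fails, and let $\cE$ be tame. There are a bounded symmetric kernel $N\ge0$ and numbers $0<s_0<s_1$ with the following properties. The forms $\cE_s$ with the domain and local part of $\cE$ and with jump measures
\[
J_s(dx,dy)=J(dx,dy)+\tfrac s2N(x,y)\mu(dx)\mu(dy)
\]
are admissible for all $s>0$. The form $\cE_{s_0}$ satisfies $\cd{SL}$, and $\cE_{s_1}$ has an unbounded positive harmonic function.
\end{proposition}

\begin{proof}
The operators $G$, $G_q$ and $H_n$ refer to $\cE$.

\emph{Step $1$: the chain.} We have $g_0<\infty$, and $\gamma(x)/(\psi_{\ell(x)}g_{\ell(x)})\to\infty$ along some sequence of points $x$. By \eqref{e:g}, $|x|\to\infty$ along it. Then $r_x/|x|\to0$, so eventually $B(x,r_x)$ meets at most two of the sets $S_l$, each with $|l-\ell(x)|\le1$. By $\cd{RVD}$, $\mu$ has no atoms. Hence $B(x,r_x)$ contains a set of measure $1$ lying in a single $S_l$.

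We choose such sets $A_k\subset B(x_k,r_{x_k})\cap S_{l_k}$, $k\ge0$, by induction, with $l_0\ge1$ and $l_k\ge2l_{k-1}$. Write $\chi_k=1_{A_k}$ and
\[
a_k=\gamma(x_k),\qquad h_k=g_{l_k},\qquad c_k=\frac{h_k}{h_{k-1}a_k}\quad(k\ge1).
\]
Terms containing $c_0$ are to be read as zero. By Lemmas \ref{L:low}, \ref{L:up} and \ref{L:off}, there is $C_1\ge1$, independent of the choice of the sets, such that
\begin{equation}\label{e:Gam}
\|G\chi_k\|_\infty\le C_1a_k,\quad(G_p\chi_k,\chi_k)\ge\frac{a_k}{C_1},\quad(G\chi_j,\chi_k)\le C_1h_{j\vee k}\ \ (j\ne k)
\end{equation}
for every bounded $p\ge0$ with $\|Gp\|_\infty\le\varepsilon_0$. Put $s_0=1/(4C_1)$ and $s_1=2C_1$.

Once $A_0,\dots,A_{k-1}$ are fixed, the numbers $c_k\psi_{l_k}$, $c_k$, $c_ka_k$ and $h_k/a_k$ can all be made arbitrarily small. So, for any $\epsilon>0$, we can arrange that
\begin{gather}
c_k\psi_{l_k}\le1,\quad\frac{a_k}{h_k}\ge(4C_1^2)^k\quad(k\ge1),\qquad\sum_k(c_k+c_{k+1})a_k\le\epsilon,\label{e:c1}\\
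\sum_k(2C_1^2)^ke_k\le\epsilon,\qquad\text{where }\ e_k=h_k\Big(c_{k+1}+c_k+c_k\frac{a_{k-1}}{h_{k-1}}\Big).\label{e:c2}
\end{gather}
We take $\epsilon$ with $s_1C_1\epsilon\le\varepsilon_0\wedge\frac14$. Define
\[
N(x,y)=\sum_{k\ge1}c_k\big(\chi_{k-1}(x)\chi_k(y)+\chi_k(x)\chi_{k-1}(y)\big).
\]
We use the letter $N$ also for the integral operator, and put
\[
q=N1=\sum_k(c_k+c_{k+1})\chi_k .
\]
Since $c_k\le1/\psi_{l_k}$, the measure $J_s$ satisfies $\cd{TJ}$, and $q(x)\lesssim1/w_{\ell(x)}$. Adding jumps preserves $\cd{PI}$. So $\cE_s$ is admissible by Lemma \ref{L:pert}. The class $\cH$ is the same for all $s$, and
\begin{equation}\label{e:Es}
\cE_s(u,\varphi)=\cE(u,\varphi)+s(qu-Nu,\varphi).
\end{equation}
Also $\|G(s_1q)\|_\infty\le\varepsilon_0$, by \eqref{e:Gam} and \eqref{e:c1}.

\emph{Step $2$: reduction to sequences.} For a function $f$ define
\[
Z_s(f)_k=sh_k\big(c_{k+1}(f,\chi_{k+1})+c_k(f,\chi_{k-1})\big),\quad\text{so that}\quad sNf=\sum_k\frac{Z_s(f)_k}{h_k}\chi_k .
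\]
Let $p=0$ or $p=s_1q$. For $z\in\ell^1$ put $u_z=\sum_i(z_i/h_i)G_p\chi_i$. Separating the term $i=k+1$ in $(u_z,\chi_{k+1})$, we obtain
\begin{equation}\label{e:shift}
Z_s(u_z)_k=b_kz_{k+1}+(Kz)_k,\qquad b_k=s\,\frac{(G_p\chi_{k+1},\chi_{k+1})}{a_{k+1}}\in\Big[\frac s{C_1},sC_1\Big].
\end{equation}
Here $K$ is a matrix with non-negative entries. By \eqref{e:Gam}, $(G_p\chi_i,\chi_j)/h_i$ is at most $C_1$ for $i\ne j$, and at most $C_1a_j/h_j$ for $i=j$. Hence
\begin{equation}\label{e:K}
|(Kz)_k|\le sC_1e_k\|z\|_1 .
\end{equation}

\emph{Step $3$: a solution for $s=s_1$.} Take $p=s_1q$. Then $2\le b_k\le2C_1^2$. Put $\pi_k=b_0\cdots b_{k-1}$ and $z_k=\zeta_k/\pi_k$. The equation $z=Z_s(u_z)$ with $z_0=1$ becomes
\[
\zeta_k=1-\sum_{j<k}\pi_j(Kz)_j\qquad(k\ge0).
\]
We have $\|z\|_1\le2\|\zeta\|_\infty$. So \eqref{e:K} and \eqref{e:c2} give $\sum_j\pi_j|(Kz)_j|\le\frac12\|\zeta\|_\infty$. The right side is therefore a contraction of $[\frac12,1]^{\mathbb N}$ in the supremum norm. Let $\zeta$ be its fixed point, and put $u=u_z$. By \eqref{e:Gam} and \eqref{e:c1},
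\[
(u,\chi_k)\ge\frac{z_ka_k}{C_1h_k}\ge\frac{2^k}{2C_1}\qquad(k\ge1).
\]
Thus $u$ is unbounded. It is positive by Lemma \ref{L:low}.

\emph{Step $4$: this solution is harmonic.} The function $v_k=G_p\chi_k$ is bounded. It equals $G\chi_k-G(pv_k)$, a difference of potentials of finite energy. So $v_k$ belongs to the extended Dirichlet space, and $\cE(v_k,\varphi)=(\chi_k-pv_k,\varphi)$ for all test functions.

Fix $n$ and a test function $0\le\eta\le1$ supported in $B_n$. Let $l_k\ge2(n+1)$. By Lemma \ref{L:off}, $v_k\lesssim h_k$ on $B_{n+1}$. Applying \eqref{e:wH} to $G\chi_k$, we also get $(v_k)_{B_i}\lesssim h_k$ for all $i$. By tameness,
\[
\int_{B_{n+1}^c}v_k(y)J(x,dy)\lesssim h_k\qquad\text{for a.e.\ }x\in B_n .
\]
Now use the identity
\begin{align*}
\cE(\eta v_k,\eta v_k)={}&\cE(v_k,\eta^2v_k)+\int v_k^2\,d\Gamma^{(L)}\langle\eta,\eta\rangle\\
&+\iint v_k(x)v_k(y)(\eta(x)-\eta(y))^2J(dx,dy).
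\end{align*}
The first term is non-positive, because $\eta\chi_k=0$. The other two are at most $C_\eta h_k^2$.

Since $z\in\ell^1$, the series $\eta u=\sum_k(z_k/h_k)\eta v_k$ converges uniformly and in $\cF$. The corresponding series of tails converges uniformly on $B_n$. Hence $u\in\cH$, and we may sum the equations for the $v_k$:
\[
\cE(u,\varphi)=\Big(\sum_k\frac{z_k}{h_k}\chi_k-pu,\varphi\Big)=s_1(Nu-qu,\varphi).
\]
By \eqref{e:Es}, $u$ is harmonic for $\cE_{s_1}$.

\emph{Step $5$: no solution for $s=s_0$.} Let $u\in\cH$ be harmonic for $\cE_s$, with $\einf_Mu=0$. Then $u_{B_n}\to0$, by \eqref{e:wH} for $\cE_s$. Apply Lemma \ref{L:up} to $\cE_s$ and the balls $B(x_k,r_{x_k})$. Together with \eqref{e:c1}, it shows that the Green potential of $q$ for $\cE_s$ is bounded. Lemma \ref{L:weight} for $\cE_s$ then gives $\sum_kg_k\int_{S_k}qu\,d\mu<\infty$. By Lemma \ref{L:off} this implies $(qu,G1_{B_0})<\infty$.

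Put $v=G(squ)$. By \eqref{e:wH}, $(Gf)_{B_n}\lesssim(Gf)_{B_0}$ for all $f\ge0$, which means that $G1_{B_n}/V_n\lesssim G1_{B_0}$. Also $G1_{B_n}/V_n\lesssim g_n\to0$. Hence $v$ is locally integrable, and $v_{B_n}\to0$ by dominated convergence.

By \eqref{e:Es} and Lemma \ref{L:rep},
\[
u+v=H_n(u+v)+G^{B_n}(sNu).
\]
Letting $n\to\infty$, we see that $\tilde u=u+v-G(sNu)$ is non-negative. The same identity shows that $\tilde u$ has the mean value property for $\cE$. It is constant by Lemma \ref{L:tame}. The constant is zero, because $\tilde u_{B_n}\le u_{B_n}+v_{B_n}\to0$.

Take $p=0$ and $z=Z_s(u)$. We have shown that $G(sNu)=u+v$. Integrating over $B_0$ and using Lemma \ref{L:low}, we find that $z\in\ell^1$. Moreover $u\le G(sNu)=u_z$, so $z\le Z_s(u_z)$. Now $b_k\le\frac14$, and \eqref{e:shift}, \eqref{e:K} and \eqref{e:c2} give $\|z\|_1\le\frac12\|z\|_1$. Therefore $z=0$ and $u=0$.
\end{proof}

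\begin{proof}[Proof of Theorem \ref{T1}]
If $\cd{GJ}$ holds, then all admissible forms satisfy $\cd{SL}$ by Proposition \ref{P:suff}. If all of them do, then $\cd{SL}$ is trivially stable.

Suppose that $\cd{GJ}$ fails. Take a tame form by Lemma \ref{L:tame}, and apply Proposition \ref{P:chain}. Divide $[s_0,s_1]$ by finitely many points with consecutive ratios at most $1+\varepsilon$. For some consecutive $s<s'$, the form $\cE_s$ satisfies $\cd{SL}$ and $\cE_{s'}$ does not. Since $J_s\le J_{s'}\le(1+\varepsilon)J_s$, the proof is complete.
\end{proof}

\begin{remark}\label{R:HY}
In \cite{HY}, condition $\cd{Gcap}$ is stated with $0\le\phi\le1$ and with $w(x_0,r)$ in place of $\inf_Bw(\cdot,r)$. Suppose that $w(x,r)\asymp w(o,r)$ and that the tame form $\cE$ satisfies this version. Then so does $\cE_s$. Indeed, $D=B(o,r/10)$ lies entirely on one side of the inner or the outer third of the annulus $B(x_0,R+r)\setminus B(x_0,R)$. A cutoff $\phi$ for that third is constant on $D$. So only added jumps with an endpoint outside $D$ contribute to $\cE_s(u^2\phi,\phi)-\cE(u^2\phi,\phi)$, and their rate is $\lesssim1/w(o,r)$. In particular, the counterexamples in Examples \ref{X1} and \ref{X2} satisfy the hypotheses of \cite[Theorem 1.8]{HY} exactly as stated there.
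\end{remark}

\section{Examples}\label{S:ex}

In the Euclidean examples below, $\cd{Gcap}$ follows from the last assertion of Lemma \ref{A1}, applied with Lipschitz cutoff functions.

\begin{example}[diffusions with jumps]\label{X1}
Let $p\ge2$. On $\R^n$ consider the closure of
\[
\cE(u,u)=\int\langle a\nabla u,\nabla u\rangle\,dx+\iint(u(x)-u(y))^2J(x,dy)\,dx,\qquad u\in C_0^\infty(\R^n).
\]
Here $a$ is symmetric, measurable and uniformly elliptic, the measure $J(x,dy)dx$ is symmetric, and
\[
\sup_x\int\big(|x-y|^2\vee|x-y|^p\big)J(x,dy)<\infty .
\]
These forms are admissible for $w=r^2$ and $\psi=r^2\vee r^p$. \emph{All of them satisfy $\cd{SL}$ if and only if $n\le p+2$.} Indeed, this inequality is condition $\cd{GJ}$. For $n>p+2$, apply Proposition \ref{P:chain} to the classical Dirichlet integral. The added kernel has a bounded $p$-th moment by \eqref{e:c1}.
\end{example}

\begin{example}[operators of order $\beta$]\label{X2}
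Let $0<\beta<2$. Consider pure jump forms on $\R^n$, with core $C_0^\infty$, that satisfy $\cd{TJ}$ and $\cd{PI}$ with $w=\psi=r^\beta$. This is the type of operator studied in \cite{DK}, and its jump measure may be singular. If $n\le2\beta$, all these forms satisfy $\cd{SL}$. This covers $\beta\ge1$ in the plane and $\beta\ge3/2$ in $\R^3$.

The fractional Laplacian is tame. So, if $n>2\beta$, there is a bounded symmetric $N\ge0$ such that the kernel $|x-y|^{-n-\beta}+N(x,y)$ belongs to this class and has a non-constant positive harmonic function.
\end{example}

\begin{example}[ultra-metric spaces]
The product space of \cite[Section 7]{HY} has $V(x,r)\asymp r^{\alpha_1+\alpha_2}$, and it carries an admissible form with $w\asymp\psi\asymp r^\beta$ for every $\beta>0$. By Corollary \ref{C1}, all admissible forms on it satisfy $\cd{SL}$ if and only if $\alpha_1+\alpha_2\le2\beta$.
\end{example}

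\begin{example}[a weighted space]
Let $n\ge3$ and $D>0$. On $\R^n$ take $d\mu=(1+|x|)^{D-n}dx$ and $w=\psi=r^2$. The form $\int|\nabla u|^2d\mu$ is admissible; see \cite{GS} for $\cd{VD}$ and $\cd{PI}$. If $D\le2$, then $g=\infty$. If $D>2$, then for $|x|\ge1$
\[
\gamma(x)\asymp|x|^{2-2D/n},\qquad\psi(o,|x|)\,g(o,|x|)\asymp|x|^{4-D}.
\]
Hence all admissible forms satisfy $\cd{SL}$ if and only if
\[
\frac1n+\frac1D\ge\frac12 .
\]
For $n=3$ this allows volume growth up to $r^6$. So, on a general doubling space, the answer is not determined by the volume growth around a single point.
\end{example}

\section{Appendix}

We list the known results used above. Conditions $\cd{VD}$ and $\cd{RVD}$ are assumed, and $M$ is unbounded.

\begin{lemma}\label{A1}
For an admissible form, the Dirichlet heat kernel $p_t^B$ exists in every ball $B$. There are $C,c,\nu>0$ and $\delta\in(0,1)$, independent of $B$, such that
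\begin{align}
p_t^B(x,y)&\le\frac C{\mu(B)}\Big(\frac{w(B)}t\Big)^{1/\nu}&&\text{for }t>0\text{ and a.e.\ }x,y\in B,\label{e:UE}\\
p^B_{w(\delta B)}(x,y)&\ge\frac c{\mu(B)}&&\text{for a.e.\ }x,y\in\delta^2B.\label{e:LLE}
\end{align}
Moreover, let $w=w(r)$ be independent of $x$, and let $\cd{TJ}$ and $\cd{PI}$ hold. Then $\cd{Gcap}$ holds if every pair $B(x,R)\subset B(x,R+r)$ has a cutoff function whose full energy measure is at most $C\mu/w(r)$.
\end{lemma}

Estimate \eqref{e:UE} is \cite[Lemmas 2.2 and 2.3]{HY}. The other assertions follow from the equivalences
\[
\cd{PI}+\cd{Gcap}\Leftrightarrow\cd{PI}+\cd{ABB}\Leftrightarrow\cd{LLE},
\]
proved under $\cd{TJ}$ in \cite[Theorem 2.10]{GHH} and restated in \cite[Theorem 2.2]{Liu}. Estimate \eqref{e:LLE} is a special case of the localized lower estimate $\cd{LLE}$, and the stated bound on cutoff functions implies condition $\cd{ABB}$.

The next facts are standard. See \cite[Sections 1.5, 2.2, 4.1--4.6 and 5.3]{FOT} and \cite[Chapter II]{BG}.

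\begin{lemma}\label{A2}
Let $(\cE,\cF)$ be a regular Dirichlet form as in \eqref{e:E}, with $J(dx,dy)=J(x,dy)\mu(dx)$.

\textup{(a)} For q.e.\ $x$, every stopping time $\tau$, every $\lambda\ge0$ and every Borel $F\ge0$ vanishing on the diagonal,
\begin{equation}\label{e:levy}
\E_x\sum_{t\le\tau}e^{-\lambda t}F(X_{t-},X_t)=2\,\E_x\int_0^\tau e^{-\lambda t}\int F(X_t,y)J(X_t,dy)\,dt .
\end{equation}

\textup{(b)} Let $\Omega$ be open, and let $\cF(\Omega)$ be the space of functions in $\cF$ that vanish q.e.\ outside $\Omega$. Suppose that the bottom of the spectrum of $(\cE,\cF(\Omega))$ is positive. For $v\in\cF$, the function $v-\E_\cdot v(X_{\tau_\Omega})$ is the $\cE$-orthogonal projection of $v$ onto $\cF(\Omega)$.

\textup{(c)} Let $\lambda>0$, let $\sigma$ be a measure of finite energy integral, and let $\tau$ be the hitting time of a closed set $Y$. Then $\sigma'=\E_\sigma[e^{-\lambda\tau};X_\tau\in\cdot\,]$ has finite energy integral, and
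\[
R_\lambda\sigma'=\E_\cdot[e^{-\lambda\tau}R_\lambda\sigma(X_\tau)]\quad\text{q.e.}
\]
If $\sigma$ is carried by $Y$, then $\sigma'=\sigma$.

\textup{(d)} For $\lambda>0$, every excessive function is an increasing limit of potentials $R_\lambda f$ with $f\ge0$.
\end{lemma}

\end{document}
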